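# Synchronization and desynchronization of limit cycle oscillators driven by weak common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two copies of a limit cycle oscillator in $\mathbb R^d$ driven by the same weak Gaussian noise, over an infinite time interval. We prove that if the cycle is the only attractor and the phase response has no rotational symmetry, then any two solutions converge to each other almost surely, at least at the rate predicted by Teramae and Tanaka. We then determine the probability that two solutions at distance $\delta$ ever desynchronize. Down to exponentially small $\delta$, it obeys a gambler's ruin law that is linear in the phase difference. Below that scale the phase description can fail. For systems with hyperbolic chain recurrent set and elliptic noise of strength $\epsilon$, the probability is $\delta+\sum_i e^{-V_i/\epsilon}\delta^{\alpha_i}$ to logarithmic accuracy. Here $V_i$ is the cost of reaching the $i$th unstable invariant set, and $\alpha_i$ is given by entropies and Lyapunov exponents on that set. For $d\le3$, the resulting exponent of $\delta$ is the codimension of the phaseless set whenever this is less than one.

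**Key words.** stochastic oscillators, synchronization by noise, isochrons, large deviations, transient chaos

**AMS subject classifications.** 60H10, 60F10, 37H15, 37D20, 34C15

## 1. Introduction

Uncoupled oscillators that receive the same random input tend to fall into step. Consider the Ito stochastic differential equation (SDE)

$$dx_t=F(x_t)\,dt+\sqrt\epsilon\,G(x_t)\,dW_t,\qquad x_t\in\mathbb R^d,\tag{1.1}$$

where $W$ is a standard Brownian motion in $\mathbb R^n$. Suppose that the flow $\varphi_t$ of $F$ has a stable limit cycle $\Gamma$, traced by $\Phi(\omega t)$ with $\Phi$ of period $2\pi$. Let $x_t,y_t$ solve (1.1) with the same $W$ and initial points $x,y$. For a small fixed $\Delta>0$, we say that the pair *desynchronizes* if its distance reaches $\Delta$, and we write

$$\tau=\inf\{t\ge0:|x_t-y_t|\ge\Delta\},\qquad P_\epsilon(x,y)=\mathbb P(\tau<\infty).$$

Bressloff and MacLaurin [7] derived amplitude and phase equations for (1.1) that hold for times of order $e^{C/\epsilon}$. They proposed as the next goal to bound the probability that two synchronized oscillators desynchronize, and to find conditions under which this never happens. These are questions about all time. Over an infinite interval the solution makes infinitely many excursions to regions where no phase is defined, so a local analysis cannot answer them.

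In this paper we answer these questions with three results.

1. For small $\epsilon$, every pair of solutions synchronizes almost surely (Theorem 3.1). The dimension is arbitrary and the noise may be degenerate.
2. A pair with phase difference $\psi$ desynchronizes with probability asymptotic to $|\psi|/\psi_\Delta$, where $\psi_\Delta$ is the phase difference corresponding to $\Delta$. This holds down to exponentially small $\psi$ (Theorem 4.1).
3. For hyperbolic systems we find the probability at all scales (Theorem 4.2). A chaotic saddle, however far from the cycle, changes the linear law to a power law with a smaller exponent. The change persists as $\epsilon\to0$.

The rest of this section reviews earlier work. In §2 we construct a Lyapunov function for pairs of oscillators. The synchronization theorem is stated in §3 and the desynchronization laws in §4. Their proofs are in the appendices.

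### 1.1. Phase reduction and noise-induced synchronization

On the basin $\mathcal B$ of $\Gamma$ there is a smooth asymptotic phase $\Theta$, with $F\cdot\nabla\Theta=\omega$ and $\Theta(\Phi(\theta))=\theta$. Its level sets are the isochrons [18, 29]. Define

$$R(\theta)=\nabla\Theta(\Phi(\theta)),\qquad Z(\theta)=G(\Phi(\theta))^\top R(\theta),\qquad S=\frac1{2\pi}\int_0^{2\pi}|Z'(\theta)|^2d\theta .$$

Neglecting the amplitude gives a scalar SDE for the phase with noise term $\sqrt\epsilon\,Z(\theta)\cdot dW$. From it, Teramae and Tanaka [28] obtained the Lyapunov exponent $-\epsilon S/2$; see also [16].

Rigorous results are available for the scalar phase equation [26] and for the Hopf normal form [4, 11]. Oscillators in a common switching environment are treated in [8], conditionally on remaining near the cycle. Kuehn and van Winden [23] prove synchronization of traveling pulses, in probability, up to exponentially long times. We know of no previous theorem for general limit cycles that holds for all time.

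Our passage from local to global synchronization follows the pattern of [3, 13]. The corrected phase in §2 is a truncated expansion of the mean-return-time phase of [27].

### 1.2. Two-point motions and the phaseless set

For a nondegenerate stochastic flow on a compact manifold with negative Lyapunov exponent, Baxendale and Stroock [5] showed that the probability of separating from distance $\delta$ behaves like a power of $\delta$. The power is the nonzero root of the moment Lyapunov function, and is known only implicitly. Theorem 4.2 identifies the weak noise limit of the separation exponent for oscillators, and is uniform in $\epsilon$ and $\delta$.

The answer involves the *phaseless set* $\mathcal N=\mathbb R^d\setminus\mathcal B$. When $\mathcal N$ is fractal, the deterministic phase is very sensitive to initial conditions [24]. Codimensions of this kind are known as uncertainty exponents [17], and are related to escape rates in [20]. Kifer [22] showed that topological pressure governs weak noise limits of principal eigenvalues with scalar potentials.

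Our estimates near hyperbolic sets adapt the volume lemma of Bowen and Ruelle [6] and Katok's horseshoe construction [21]. We use cones in Lyapunov norms as in [1, 10, 19].

## 2. A Lyapunov function for pairs of oscillators

### 2.1. Assumptions and basic estimates

A *control* $u$ steers the system $\dot x=F(x)+G(x)u$ and has *energy* $I(u)=\frac12\int|u|^2dt$. We assume the following throughout.

**(H1)** $F$ and $G$ are smooth, $G$ is bounded and Lipschitz, and $\langle F(x)-F(y),x-y\rangle\le C|x-y|^2$. There is a $C^2$ function $U\ge0$, tending to infinity and with bounded first and second derivatives, such that $F\cdot\nabla U\le-1$ outside a compact set and $|DF|\le Ce^{CU}$.

**(H2)** The nontrivial Floquet multipliers of $\Gamma$ lie inside the unit circle. Every point can be steered into $\mathcal B$ with arbitrarily small energy.

**(H3)** $Z$ has minimal period $2\pi$. In particular, $S>0$.

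The steering condition in (H2) holds if $\mathcal B$ is dense and $G$ has rank $d$. It also holds for the FitzHugh–Nagumo oscillator with noise in the voltage alone, when $\mathcal N$ is a single equilibrium.

We write $\mathcal L$ for the generator of the process under consideration, and $q(f)$ for the rate of quadratic variation of an observable $f$. The constants $c,C>0$ do not depend on $\epsilon$ or on the initial distance, and $\epsilon$ is always sufficiently small.

After composing $U$ with a convex function, we may assume that $F\cdot\nabla U\le0$ everywhere and $F\cdot\nabla U\le-1$ on $\{U\ge1\}$. For fixed $\beta\ge2$ and $p>0$, Ito's lemma gives

$$\mathcal Le^{\beta U}\le-(\beta-1)e^{\beta U}+\beta e^\beta,\qquad \mathbb E\sup_{t\le1}|x_t-y_t|^p\le C_p|x-y|^p .\tag{2.1}$$

It also gives $\mathcal L\log|x-y|\le C$ and $q(\log|x-y|)\le C\epsilon$.

Let $K=\{U\le U_0\}$ with $U_0$ large. Cut off $F$ and $G$ outside a much larger ball, and let $\Xi_{s,t}$ be the resulting stochastic flow. Given $\vartheta>0$, call the step $[n,n+1]$ *good* if $\Xi_{n,t}$ is within $\vartheta$ of its noiseless version in $C^1$ for all $t\in[n,n+1]$. Different steps are independent, and

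$$\mathbb P(\text{a given step is bad})\le e^{-c(\vartheta)/\epsilon}.\tag{2.2}$$

To see this, let $2d\le p\le1/\epsilon$. Burkholder's inequality, with constant $C\sqrt p$, and Gronwall's lemma bound the difference of the two flows and its first two derivatives by $C\sqrt{\epsilon p}$ in $L^p$. Now apply Sobolev embedding and Markov's inequality with $p=c/\epsilon$.

For small $\vartheta$, good steps map $K$ into $K$ and do not see the cutoff. Over any fixed time $T$ covered by good steps, the stochastic flow is as close to $\varphi_T$ in $C^1$ as we wish.

### 2.2. A corrected phase

Choose an adapted metric and an orthonormal frame on the isochrons along $\Gamma$. This gives coordinates $(\Theta,r)$ on a tube $\mathcal T=\{|r|<r_0\}$ in which

$$\dot\Theta=\omega,\qquad\dot r=f(\Theta,r),\qquad f(\Theta,0)=0,\qquad\langle\partial_rf\,\xi,\xi\rangle\le-2b|\xi|^2$$

for some $b>0$. Write $\mathcal T_s=\{|r|<sr_0\}$.

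For a smooth function $h$ with mean $\bar h$ on $\Gamma$, the equation $F\cdot\nabla k=\bar h-h$ has a smooth solution in the tube. Indeed, the part $h(\Theta,0)$ is handled by integration in $\Theta$. The remainder $\tilde h$ is handled by $\int_0^\infty\tilde h\circ\varphi_t\,dt$, whose integrand decays exponentially with all its derivatives.

Applying this twice gives a phase $\theta=\Theta+\epsilon\Theta_1+\epsilon^2\Theta_2$ such that

$$d\theta=(\omega_\epsilon+\epsilon^3e_\epsilon)\,dt+\sqrt\epsilon\,Z_\epsilon\cdot dW,\qquad dr=(f(\theta,r)+\epsilon f_\epsilon)\,dt+\sqrt\epsilon\,G_\epsilon\,dW .\tag{2.3}$$

Here $\omega_\epsilon=\omega+O(\epsilon)$ is constant, and the other coefficients are bounded in $C^2$ uniformly in $\epsilon$. Moreover, $Z_\epsilon(\theta,0)=Z(\theta)+O(\epsilon)$ in $C^1$.

### 2.3. A weighted distance

Let $\mathcal D$ be the set of pairs of distinct points of $\mathcal T$ whose lifted phase difference $\psi=\theta(x)-\theta(y)$ satisfies $|\psi|<3\pi/2$. Given $\kappa\in(0,1]$ and $M>0$, define

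$$w=\kappa\,(r(x)-r(y)),\qquad N=(\psi^6+|w|^6)^{1/6},\qquad\nu=|w|/N,$$

$$\rho^6=|r(x)|^6+|r(y)|^6,\qquad\chi=\nu^6+\rho^6,\qquad H=Ne^{M\rho^6}.$$

With $\theta=\theta(x)$, set

$$Y(\theta,\psi)=\frac{Z(\theta)-Z(\theta-\psi)}{\psi},\qquad D(\psi)=\frac1{2\pi}\int_0^{2\pi}|Y(\theta,\psi)|^2d\theta .$$

Then $D(0)=S$, and (H3) implies $D\ge c$ on $[-3\pi/2,3\pi/2]$. Let $g(\theta,\psi)$ be a smooth solution of $\omega\,\partial_\theta g=|Y|^2-D$ that is periodic in $\theta$. For $p\in[0,1)$, put

$$\ell_p=\log H+\tfrac12(1-p)\epsilon g.$$

**Lemma 2.1.** *For each $\kappa$ and all sufficiently large $M$, the following hold on $\mathcal D$:*

$$\mathcal L\psi=O(\epsilon^3N),\qquad\mathcal LH\le(-b\chi+C\epsilon^3)H,\tag{2.4}$$

$$\mathcal L\ell_p+\tfrac p2\,q(\ell_p)\le-\tfrac12(1-p)\epsilon D(\psi)+C\epsilon^{6/5},\qquad q(\ell_p)\le C\epsilon .\tag{2.5}$$

*Proof.* Subtracting two copies of (2.3) gives

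$$d\psi=O(\epsilon^3N)\,dt+\sqrt\epsilon\,\big[\psi Y+O(N(\epsilon+\rho+\nu))\big]\cdot dW,\qquad dw=a\,dt+\sqrt\epsilon\,O(N)\,dW .\tag{2.6}$$

Since $\partial_\theta f=O(|r|)$, we have $\langle w,a\rangle\le-2b|w|^2+C(\rho+\epsilon)N|w|$.

Now $\partial_\psi N=(\psi/N)^5$ and $\nabla_wN=\nu^4w/N$, and all second derivatives of $N$ are $O(\nu^4/N)$. By Young's inequality,

$$\frac{\mathcal LN}N\le-2b\nu^6+C(\rho+\epsilon)\nu^5+C\epsilon\nu^4+C\epsilon^3\le-b\nu^6+C_1\rho^6+C\epsilon^3,$$

where $C_1$ does not depend on $M$. Also $\mathcal L\rho^6\le-12b\rho^6+C\epsilon\rho^4$. The diffusion coefficients of $\rho^6$ and $\log N$ are $O(\sqrt\epsilon\rho^5)$ and $O(\sqrt\epsilon)$. Hence

$$\mathcal LH/H\le-b\nu^6+(C_1-12bM)\rho^6+C(\epsilon\rho^4+\epsilon^3).$$

This gives (2.4) for large $M$.

Equation (2.6) also shows that

$$q(\log H)=\epsilon|Y|^2+O(\epsilon(\epsilon+\rho+\nu)),\qquad \mathcal Lg=|Y|^2-D+O(\epsilon).$$

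Therefore

$$\begin{aligned}\mathcal L\ell_p+\tfrac p2q(\ell_p)&=\frac{\mathcal LH}H-\frac{1-p}2\big(q(\log H)-\epsilon\mathcal Lg\big)+O(\epsilon^2)\\&\le-b\chi-\frac{1-p}2\epsilon D+C\epsilon(\epsilon+\rho+\nu).\end{aligned}$$

Finally, $C\epsilon(\rho+\nu)\le b\chi+C\epsilon^{6/5}$. ∎

In particular, for each $p\in(0,1)$ there is $c_p>0$ such that, up to the exit time from $\mathcal D$,

$$\exp(p\ell_p+c_p\epsilon t)=(1+O(\epsilon))H^pe^{c_p\epsilon t}\quad\text{is a supermartingale.}\tag{2.7}$$

The same calculation applies to a point $x_t$ together with a solution $v_t$ of the variational equation. In that case $\psi=D\theta\,v$, $w=\kappa\,Dr\,v$, $Y=Z'$ and $D=S$.

## 3. Synchronization in the weak noise limit

To identify the Lyapunov exponent exactly, we use a condition saying that the noise tilts the isochrons.

**(T)** If $x\in\Gamma$ and $v\ne0$ is tangent to the isochron at $x$, then $D(G^\top\nabla\Theta)(\varphi_tx)\,D\varphi_t(x)v\neq0$ for some $t\ge0$.

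**Theorem 3.1.** *Assume (H1)–(H3), and let $\epsilon$ be sufficiently small.*

*(a) For all $x,y\in\mathbb R^d$, almost surely,*

$$\limsup_{t\to\infty}\frac1t\log|x_t-y_t|\le-\frac{\epsilon S}2+C\epsilon^{6/5}<0 .$$

*(b) Equation (1.1) has a unique stationary measure. Its top Lyapunov exponent satisfies $\lambda_\epsilon\le-\epsilon S/2+C\epsilon^{6/5}$. If (T) holds, then $\lambda_\epsilon=-\epsilon S/2+o(\epsilon)$.*

*Remark 1.* For a planar oscillator with constant invertible $G$, both (H3) and (T) are automatic. Since $R\cdot\Phi'=1$, the curve $R$ has winding number $\pm1$, so it cannot have a smaller period. If (T) failed, then $R\cdot v=R'\cdot v=0$ along a solution $v$. This would force $R$ to have constant direction, contradicting the winding number.

## 4. Explicit laws for the probability of desynchronization

For small $\psi\ge0$, the function $\max_\theta|\Phi(\theta+\psi)-\Phi(\theta)|$ is strictly increasing. Let $\psi_\Delta$ be the point at which it equals $\Delta$. Throughout, $\Delta$ is fixed and smaller than a constant determined by the system.

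**Theorem 4.1.** *Assume (H1)–(H3). There is $c>0$ with the following property. For every $\eta>0$ there are $\epsilon_0,\delta_0>0$ such that, if $\epsilon<\epsilon_0$, $x\in\Gamma$ and $\delta=|x-y|<\delta_0$, then*

$$\Big|P_\epsilon(x,y)-\frac{|\Theta(x)-\Theta(y)|}{\psi_\Delta}\Big|\le\eta\delta+e^{-c/\epsilon}.\tag{4.1}$$

*If also $y\in\Gamma$, then $P_\epsilon(x,y)\ge c\,\delta^{1+C\epsilon^2}$ for all sufficiently small $\epsilon$ and $\delta$.*

*Remark 2.* No two distinct oscillators on the cycle are certain to stay synchronized. However, they do so forever with probability close to $1-|\Theta(x)-\Theta(y)|/\psi_\Delta$, which depends on neither $\epsilon$ nor $G$. By Theorem 3.1, there is almost surely a last time at which they are desynchronized.

The term $e^{-c/\epsilon}$ in (4.1) accounts for excursions away from $\Gamma$. To resolve it we make a further assumption.

**(H4)** $G$ has rank $d$ everywhere. The chain recurrent set of $\varphi$ is the disjoint union of $\Gamma$ and finitely many basic sets $\Lambda_1,\dots,\Lambda_m$.

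A basic set is a compact, transitive, locally maximal hyperbolic set. Equilibria and periodic orbits are included.

Let $V(x)$ be the infimum of the energies needed to steer from $\Gamma$ to $x$. By ellipticity and transitivity, $V$ is continuous and takes a constant value $V_i>0$ on $\Lambda_i$.

For an ergodic measure $\mu$ of $\varphi$, let $h_\mu$ be its entropy, $\lambda_\mu$ its top Lyapunov exponent, and $\Sigma_\mu$ the sum of its positive exponents. Define

$$\alpha_i=\min\Big\{1,\ \inf_{\mu\text{ ergodic on }\Lambda_i}\frac{\Sigma_\mu-h_\mu}{\lambda_\mu}\Big\}.\tag{4.2}$$

By (H2), $\Lambda_i$ is not an attractor. Hence $\sup_\mu(h_\mu-\Sigma_\mu)<0$ by [6], and so $\alpha_i>0$. Finally, let

$$P_\epsilon(\delta)=\sup\{P_\epsilon(x,y):x\in\Gamma,\ |x-y|=\delta\}.$$

**Theorem 4.2.** *Assume (H1)–(H4). For every $\eta>0$ there are $\epsilon_0,\delta_0>0$ such that, for all $\epsilon<\epsilon_0$ and $\delta<\delta_0$,*

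$$\delta^{\eta}e^{-\eta/\epsilon}\ \le\ \frac{P_\epsilon(\delta)}{\delta+\sum_{i=1}^me^{-V_i/\epsilon}\delta^{\alpha_i}}\ \le\ \delta^{-\eta}e^{\eta/\epsilon}.\tag{4.3}$$

**Corollary 4.3.** *Let $\alpha=\min\{1,\alpha_1,\dots,\alpha_m\}$. Then*

$$\lim_{\epsilon\to0}\liminf_{\delta\to0}\frac{\log P_\epsilon(\delta)}{\log\delta}=\lim_{\epsilon\to0}\limsup_{\delta\to0}\frac{\log P_\epsilon(\delta)}{\log\delta}=\alpha .$$

*Suppose that each $\Lambda_i$ is a single orbit or has a one-dimensional unstable bundle, as is always the case for $d\le3$. Then*

$$\alpha=\min\{1,\ d-\dim_H\mathcal N\}.$$

*Proof.* The limits follow from (4.3). The set $\mathcal N$ is the union of the stable sets of the $\Lambda_i$. For a single orbit, $\alpha_i=1$ and the stable set has codimension at least one.

If the unstable bundle is one-dimensional, then $\alpha_i=1-t_i$, where $t_i=\sup_\mu h_\mu/\lambda_\mu$. By Bowen's formula [25], $t_i$ is the Hausdorff dimension of $\Lambda_i$ on a local unstable curve. By bounded distortion, the local stable set is bi-Lipschitz to the product of this set with a $(d-1)$-disc. Its codimension is therefore $1-t_i$. ∎

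*Remark 3.* Taking $\delta=e^{-k/\epsilon}$ in (4.3) gives

$$-\epsilon\log P_\epsilon(\delta)\to\min\{k,\ \min_i(V_i+\alpha_ik)\}.$$

A set with $\alpha_i<1$ thus overtakes the phase mechanism when $k>V_i/(1-\alpha_i)$. Since Theorem 4.1 gives exponent one, the limits $\epsilon\to0$ and $\delta\to0$ do not commute when $\alpha<1$.

*Remark 4.* Every value $\alpha\in(0,1)$ occurs in $\mathbb R^3$. Inside an attracting solid torus, suspend Smale's horseshoe together with its sink. A linear horseshoe with expansion factor $L>2$ gives $\alpha=1-\log2/\log L$.

*Remark 5.* The supremum over directions in $P_\epsilon(\delta)$ is needed. In the product of an oscillator with a transiently chaotic system, two points of $\Gamma$ never separate in the second factor.

## 5. Discussion and Future Work

We have proved that weak common noise synchronizes a general monostable oscillator for all time, and we have identified two mechanisms by which synchrony is temporarily lost. In the first, the phase difference is almost a martingale and drifts apart while both oscillators stay near the cycle. In the second, a large deviation carries the pair to a chaotic saddle, where it remains long enough to be stretched. The second mechanism is invisible to any phase equation, yet it dominates for sufficiently well synchronized pairs.

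Several questions remain open. Theorem 4.2 has logarithmic accuracy, and it uses both hyperbolicity and ellipticity. We do not know whether (T) is needed for the equality in Theorem 3.1(b). It would also be natural to add a small mismatch between the two oscillators, in which case we expect $\alpha$ to govern the tail of their stationary distance.

## Appendix A. Proof of Theorem 3.1

Take $\kappa=1$ and fix $M$ as in Lemma 2.1. Let $\Delta$ be so small that $x\in\mathcal T_{1/2}$ and $|x-y|\le\Delta$ imply that the pair lies in $\mathcal D$, with $|\psi|$ small.

Let $A_t$ be the time that $x_s$ spends outside $\mathcal T_{1/4}$ during $[0,t]$. By (H2), Lemma A.1 below applies with $\mathcal A=\overline{\mathcal T}_{1/8}$ and $\mathcal A'=\mathcal T_{1/4}$.

**Step 1: nearby pairs.** Let $\zeta$ be a smooth cutoff, equal to one on $\mathcal T_{1/4}$ and supported in $\mathcal T_{1/2}$. On $\{|x-y|\le\Delta\}$ consider

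$$\zeta(x)\ell_0+(1-\zeta(x))\log|x-y|.$$

This function differs from $\log|x-y|$ by a bounded amount. Its drift is at most $C$, and it satisfies (2.5) when $x\in\mathcal T_{1/4}$. Hence, for $t\le\tau$,

$$\log|x_t-y_t|\le\log|x-y|+C-\big(\tfrac12\epsilon S_\Delta-C\epsilon^{6/5}\big)t+CA_t+\mathcal M_t .\tag{A.1}$$

Here $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_t\le C\epsilon t$. The constant $S_\Delta>0$ is the infimum of $D(\psi)$ over these pairs, and it tends to $S$ as $\Delta\to0$. The same inequality holds between the endpoints of any interval on which the distance is at most $\Delta$.

By the exponential martingale inequality, $\mathcal M_t\le s+\epsilon S_\Delta t/8$ for all $t$, with probability at least $1-e^{-cs}$. So if $x\in\overline{\mathcal T}_{1/8}$, then with probability at least $1-e^{-cs}-e^{-c/\epsilon}$,

$$\log|x_t-y_t|\le\log|x-y|+C+s-\tfrac14\epsilon S_\Delta t\qquad\text{for all }t\le\tau.\tag{A.2}$$

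Thus there is $\delta_1>0$, independent of $\epsilon$, such that pairs with $x\in\overline{\mathcal T}_{1/8}$ and $|x-y|\le\delta_1$ converge to each other with probability at least $1/2$.

**Step 2: arbitrary phase differences.** Suppose that both points lie in a sufficiently thin tube. Choose the lift with $|\psi|\le\pi$, so that $H\le1.1\pi$. Apply (2.7) with $p=1/2$ up to time $L/\epsilon$. There are three ways to fail to reach the situation of Step 1.

- One of the points leaves $\mathcal T_{1/8}$. By (2.2), this has probability $o(1)$.
- The pair leaves $\mathcal D$ through $|\psi|=3\pi/2$. This has probability at most $\sqrt{1.1/1.5}+o(1)<0.87$.
- The pair remains in $\mathcal D$ and ends at distance greater than $\delta_1$. This has probability at most $C\delta_1^{-1/2}e^{-cL}$.

For large $L$, the pair therefore reaches the situation of Step 1 with probability at least $0.1$.

**Step 3: arbitrary pairs.** Every pair can be steered into the thin tube by a common control. First steer $x$ close to $\Gamma$. Then steer $y$ into $\mathcal B$ with so little energy that $x$ stays in $\mathcal T$; this is possible because $\frac d{dt}|r|^2\le C|u|^2$. Then switch off the control and wait.

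By the Freidlin–Wentzell lower bound [14] and compactness, for small $\epsilon$ the probability of $|x_t-y_t|\to0$ is bounded below on any given compact set of pairs. By (2.1), one fixed compact set is visited at arbitrarily large times. Lévy's zero–one law now gives $|x_t-y_t|\to0$ almost surely.

For any $\Delta$, apply (A.1) after the last time at which the distance exceeds $\Delta$. We have $\mathcal M_t/t\to0$ and $\limsup A_t/t\le\epsilon^4$. Letting $\Delta\to0$ proves (a).

**Step 4: the Lyapunov exponent.** A stationary measure exists by (2.1), and it is unique by (a). The version of (A.1) for tangent vectors gives the upper bound on $\lambda_\epsilon$.

Now assume (T), and consider the process $(x_t,[v_t])$ on the projective bundle. For small $s>0$, set

$$\mathcal A=\{|r|\le s,\ |Dr\,v|\le s|D\Theta\,v|\},\qquad\mathcal A'=\{|r|<2s,\ |Dr\,v|<C_0s|D\Theta\,v|\}.$$

The deterministic flow preserves $D\Theta\,v$, and it contracts $Dr\,v$ up to a forcing of size $O(|r||D\Theta\,v|)$. Hence hypothesis (i) of Lemma A.1 holds for large $C_0$.

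For hypothesis (ii), first steer $x$ close to $\Gamma$. If $D\Theta\,v\ne0$, the deterministic flow leads into the interior of $\mathcal A$. Otherwise we use the identity

$$\frac d{dt}(D\Theta\,v)=u\cdot D(G^\top\nabla\Theta)\,v ,$$

which holds along controlled paths. By compactness, (T) extends to points near $\Gamma$. So an arbitrarily small control makes $D\Theta\,v\neq0$.

By (2.6), the function $\log|\psi|+\epsilon g/2$ has drift $-\frac\epsilon2(S+O(s+\epsilon))$ on $\mathcal A'$. Join it to $\log|v|$ with a cutoff, as in Step 1. The resulting function has drift at least $-C(1+|DF(x)|)$ outside $\mathcal A'$.

Start $x_t$ from the stationary measure, under which $\mathbb E|DF|^2\le C$ by (2.1). Lemma A.1 and the Cauchy–Schwarz inequality give

$$\lambda_\epsilon\ge\liminf_{t\to\infty}\frac1t\,\mathbb E\log|v_t|\ge-\frac\epsilon2(S+Cs)-C\epsilon^2 .$$

Since $s$ is arbitrary, (b) follows. ∎

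**Lemma A.1.** *Consider either $x_t$ or $(x_t,[v_t])$. Let $\mathcal A\subset\mathcal A'$, with $\mathcal A$ closed and $\mathcal A'$ open and bounded. Suppose that:*

*(i) for some $\vartheta$, a path started in $\mathcal A$ stays in $\mathcal A'$ as long as the steps are good;*

*(ii) every state can be steered into the interior of $\mathcal A$ with arbitrarily small energy.*

*Let $A_t$ be the time spent outside $\mathcal A'$ during $[0,t]$. From a state in $\mathcal A$, with probability at least $1-e^{-c/\epsilon}$, the path stays in $\mathcal A'$ until time $e^{c/\epsilon}$ and $A_t\le\epsilon^4t$ for all $t$. From any state, $\limsup A_t/t\le\epsilon^4$ almost surely.*

*Proof.* Split the path into sojourns, which run from $\mathcal A$ until the exit from $\mathcal A'$, and excursions, which run back to $\mathcal A$. Denote their lengths by $S_j$ and $E_j$. By (i) and (2.2), there is $c>0$ such that, with $T_*=e^{c/\epsilon}$,

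$$\mathbb P(S_j<T_*\mid\text{past})\le1/T_* .$$

Fix $\eta>0$. By (ii), compactness and the large deviation lower bound, there is a time $T$ such that $\mathcal A$ is reached from any state over $K$ within time $T$, with probability at least $e^{-\eta/\epsilon}$. By (2.1), the time needed to return to $K$ after a failed attempt has bounded second moment. Taking $\eta=c/8$ gives

$$\mathbb E[E_j^2\mid\text{past}]\le T_*^{1/2}.$$

If $A_t>\epsilon^4t$ for some $t$, then $\sum_{j\le k}E_j>\epsilon^4\sum_{j\le k}S_j$ for some $k$. There are two cases.

In the first, at least half of $S_1,\dots,S_k$ are less than $T_*$. Summed over $k$, this has probability at most $\sum_k2^kT_*^{-k/2}\le4T_*^{-1/2}$.

In the second, $\sum_{j\le k}E_j>\epsilon^4kT_*/2$. Subtract the conditional means, which are at most $T_*^{1/4}$. By the Hájek–Rényi martingale inequality, the probability that this happens for some $k$ is at most $C\epsilon^{-8}T_*^{-3/2}$.

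This proves the first assertion, after decreasing $c$. The second follows from Lévy's zero–one law, because $\mathcal A$ is visited at arbitrarily large times. ∎

## Appendix B. Proof of Theorem 4.1

Given a small $\eta$, we choose first $\kappa$ small, then $M$ large, and finally $\epsilon$ and $\delta$ small. At the initial pair,

$$|\psi|\le H\le|\psi|+C\kappa\delta+o(\delta),\qquad\psi=\Theta(x)-\Theta(y)+O(\epsilon\delta),\tag{B.1}$$

where $C$ does not depend on $\kappa$ or $M$.

**Upper bound.** Taking $s=S_\Delta/(8\epsilon)$ in (A.2) gives $\mathbb P(\epsilon^{-2}<\tau<\infty)\le e^{-c/\epsilon}$. By Lemma A.1, the probability that $x_t$ leaves $\mathcal T_{1/4}$ before time $\epsilon^{-2}$ is also at most $e^{-c/\epsilon}$. These constants do not depend on $\eta$.

We claim that $H\ge\psi_\Delta-\eta$ whenever $x\in\mathcal T_{1/4}$ and $|x-y|=\Delta$. If $\rho\le s$ with $s$ small, then $|\psi|\ge\psi_\Delta-\eta$ by the definition of $\psi_\Delta$. If $\rho>s$, then $H\ge c\kappa\Delta e^{Ms^6}\ge\psi_\Delta$ for large $M$.

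By (2.4), $e^{-C\epsilon^3t}H$ is a supermartingale in $\mathcal D$. Optional stopping gives

$$P_\epsilon(x,y)\le\frac{e^{C\epsilon}H(x,y)}{\psi_\Delta-\eta}+2e^{-c/\epsilon}.$$

Together with (B.1), this proves the upper bound in (4.1).

**Lower bound.** Put $H_-=2|\psi|-H$, so that $H_-\le|\psi|$. Where $H_->0$, we have $\psi\ne0$ and $M\rho^6<\log2$, so both points are close to $\Gamma$. On this set, (2.4) gives

$$\mathcal LH_-\ge(b\chi-C\epsilon^3)H .$$

Choose $\chi_0>0$ so that $\chi<\chi_0$ implies $H\le3|\psi|/2$, and hence $H\le3H_-$. If $\chi\ge\chi_0$, the right-hand side above is nonnegative. In both cases,

$$\mathcal LH_-\ge-C\epsilon^3H_- .$$

Assume that $H_-(x,y)>0$, since otherwise the inequality (B.2) below is trivial. Let $\sigma$ be the first time at which $H_-=0$ or $|\psi|=\psi_\Delta+\eta$. Let $\mathcal E$ be the event that $\sigma<\infty$ and $H_->0$ at time $\sigma$. Optional stopping, and (2.7) with $p=1/2$, give

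$$e^{-C\epsilon^3t}H_-(x,y)\le(\psi_\Delta+\eta)\,\mathbb P(\mathcal E)+\mathbb E\big[|\psi_t|;t<\sigma\big]\le(\psi_\Delta+\eta)\,\mathbb P(\mathcal E)+C\delta^{1/2}e^{-c\epsilon t}.$$

Take $t=C'\epsilon^{-1}\log(1/\delta)$, with $C'$ so large that the last term is at most $\delta^2$.

On $\mathcal E$, the pair is close to $\Gamma$ at time $\sigma$, with phase difference $\psi_\Delta+\eta$. For large $M$, its distance therefore exceeds $\Delta$ during the next period, with probability $1-o(1)$. Consequently

$$P_\epsilon(x,y)\ge(1-o(1))\,\frac{\delta^{C\epsilon^2}H_-(x,y)-\delta^2}{\psi_\Delta+\eta}.\tag{B.2}$$

If $\delta\ge e^{-1/\epsilon}$, then $\delta^{C\epsilon^2}=1-o(1)$, and (B.1) gives the lower bound in (4.1). For smaller $\delta$, that bound is trivial once $c<1$.

If $y\in\Gamma$, then $H_-(x,y)=|\psi|\ge c\delta$. So (B.2) also gives the last assertion of the theorem. ∎

## Appendix C. Proof of Theorem 4.2

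The proof uses two local results, Lemmas C.1 and C.2, which are stated and proved afterwards. Put $\Lambda_0=\Gamma$, $\alpha_0=1$ and $V_0=0$. It suffices to prove (4.3) with a constant multiple of $\eta$ in place of $\eta$, for small $\eta$.

### C.1. Upper bound

Choose a nondecreasing $1$-Lipschitz function $\phi$ such that:

- $\phi$ vanishes near $0$;
- $\phi$ is constant near each $V_i$ and on $[\max_iV_i+1,\infty)$;
- $\phi(V_i)\ge V_i-\eta$ for each $i$.

Set $Q=(1-\eta)\phi(V)$. Along controlled paths in $\{U\ge1\}$ we have $\dot U\le-1+C|u|\le C|u|^2$, so $V$ tends to infinity. We may therefore assume that $Q$ equals its maximum outside $K$.

Along any controlled path, $\phi(V)$ increases by at most the energy. The uniform large deviation upper bound [14] and Varadhan's lemma thus give

$$\sup_{x\in K}\mathbb E\exp\Big(\frac{Q(x_1)-Q(x)}{(1-\eta)\epsilon}\Big)\le e^{o(1/\epsilon)}.\tag{C.1}$$

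Choose disjoint neighborhoods $O_j$ of $\Lambda_j$ on which $Q$ is constant, and choose $\Delta'\le\Delta$ and $\vartheta$. Take them so small that Lemma C.1 holds for each of the finitely many exponents $\alpha_i-\eta$ that lie below $\alpha_j$. We also require that a good step cannot lead from one $O_j$ to another. Let $\tau'$ be the time at which the distance first reaches $\Delta'$.

For small $\vartheta$, no periodic $2\vartheta$-pseudo-orbit of $\varphi_1$ meets $K\setminus\bigcup_jO_j$. Otherwise this compact set would contain a chain recurrent point. In a run of good steps, the positions at integer times that lie in this set are therefore $\vartheta$-separated. Their number is at most a constant $n_0$.

Fix $i$ and put $p=\alpha_i-\eta$. Kill the pair at time $\tau'$, and also when $x_n$ enters some $O_j$ with $\alpha_j<\alpha_i$. Define

$$\Psi(x,y)=|x-y|^p\exp\big(Q(x)/\epsilon+\beta U(x)\big).$$

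We claim that, for large $\beta$ and every initial pair,

$$\sum_{n\ge0}\mathbb E\big[\Psi(x_n,y_n);\text{ alive at time }n\big]\le e^{o(1/\epsilon)}\,\Psi(x,y),\tag{C.2}$$

and that the same holds with $Q$ replaced by $0$.

Define the *weight* of a class of finite path segments as follows. Take the expected ratio of the final to the initial value of $\Psi$ on that class, sum over the possible lengths, and take the supremum over initial pairs. By the Markov property, weights are submultiplicative under concatenation. We estimate four of them.

1. *A step starting outside $K$.* Here $Q$ cannot increase. By (2.1) and the Cauchy–Schwarz inequality, the weight is at most $C(e^{1-2\beta}+2e^{2\beta(1-U_0)})^{1/2}$. This is at most $1/2$ for large $\beta$.
2. *A bad step starting in $K$.* Apply Hölder's inequality, with exponent $1/(1-\eta)$ on the factor containing $Q$. By (C.1), (2.1) and (2.2), the weight is at most $e^{-c/\epsilon}$.
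3. *A good step starting in $K$.* By (C.1), the weight is at most $e^{o(1/\epsilon)}$.
4. *A run of good steps that all start in the same permitted $O_j$.* The function $Q$ is constant until the last step. By Lemma C.1 and item 3, the weight is at most $C\epsilon^{-d}e^{o(1/\epsilon)}=e^{o(1/\epsilon)}$.

A run of good steps starting in $K$ stays in $K$, and it consists of at most $2n_0+1$ pieces of types 3 and 4. The class of all such runs therefore has weight $e^{o(1/\epsilon)}$.

Between consecutive steps of type 2, a path consists of some steps of type 1 followed by one such run. The total weight is thus at most

$$e^{o(1/\epsilon)}\sum_{k\ge0}\big(e^{-c/\epsilon}e^{o(1/\epsilon)}\big)^k=e^{o(1/\epsilon)}.$$

This proves (C.2). The proof with $Q=0$ is identical.

On the event $\{\tau'<\infty\}$, consider the sets $O_j$ visited at integer times before $\tau'$. These include $O_0$. Let $O_i$ be one for which $\alpha_j$ is smallest. By (2.1),

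$$\mathbb P(n<\tau'\le n+1\mid\mathcal F_n)\le C|x_n-y_n|^p\,\mathbf 1_{\{n<\tau'\}} .$$

Apply (C.2) with $Q$ up to the first visit to $O_i$, and with $Q=0$ afterwards. The contribution of the index $i$ to $\mathbb P(\tau'<\infty)$ is then at most

$$e^{o(1/\epsilon)}\,e^{-(1-\eta)(V_i-\eta)/\epsilon}\,\delta^{\alpha_i-\eta}.$$

Summing over $i$ and using $\tau'\le\tau$ proves the upper bound.

### C.2. Lower bound

Theorem 4.1 supplies the term $\delta$, which dominates all terms with $\alpha_i=1$. So suppose that $\alpha_i<1$. Then $\Lambda_i$ is not an equilibrium. Choose an ergodic measure $\mu$ on it with $(\Sigma_\mu-h_\mu)/\lambda_\mu<\alpha_i+\eta$, and take $z_*$ and $\mathcal K$ from Lemma C.2.

Choose a smooth control $u_0$ of energy less than $V_i+\eta$ that steers some $x\in\Gamma$ to $z_*$ at a time $T_0$. By ellipticity, the endpoint map is a submersion. We can therefore extend $u_0$ to an affine family $u_\xi$, $\xi\in E^u(z_*)$, such that the endpoint has derivative equal to the inclusion of $E^u(z_*)$ at $\xi=0$.

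Choose a unit vector $v$ that the linearized controlled flow maps into $\mathcal K$, and put $y=x+\delta v$.

Let $X(\xi,x')$ be the solution at time $T_0$, started from $x'$, with $dW$ replaced by $dW+\epsilon^{-1/2}u_\xi\,dt$. As in (2.2), $X$ converges locally in $C^1$, in probability, to the controlled flow. Choose $\xi_0$ small and then $r$ much smaller. With probability tending to one as $\epsilon\to0$, the following hold for $|\xi|\le\xi_0$ and all $\delta\le\xi_0$.

- The map $\xi\mapsto X(\xi,x)$ has bounded derivative, and its image contains an admissible disc of radius $r$, in the sense of §C.3.
- The vector $X(\xi,y)-X(\xi,x)$ lies in $\mathcal K$ and has length at least $c\delta$.

We may also assume that $I(u_\xi)\le V_i+2\eta$. With probability at least $3/4$, we have $\sup_{|\xi|\le\xi_0}|\int u_\xi\cdot dW|\le C$.

Let $\tau^\xi$ be the desynchronization time of the shifted pair. By Girsanov's theorem, for each $\xi$,

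$$P_\epsilon(x,y)=\mathbb E\Big[\mathbf 1_{\{\tau^\xi<\infty\}}\exp\Big(-\epsilon^{-1/2}\!\int u_\xi\cdot dW-I(u_\xi)/\epsilon\Big)\Big].\tag{C.3}$$

Independently of the events above, the $C\log(1/\delta)$ steps following $T_0$ are all good with probability at least $\delta^\eta$, by (2.2). When all these events occur, Lemma C.2 shows that $\tau^\xi<\infty$ for a set of $\xi$ of measure at least $c\delta^{\alpha_i+2\eta}$.

Averaging (C.3) over $\xi$ gives

$$P_\epsilon(\delta)\ge c\,e^{-(V_i+3\eta)/\epsilon}\,\delta^{\alpha_i+3\eta}.$$

This completes the proof of Theorem 4.2. ∎

### C.3. Estimates near a basic set

We use standard facts about hyperbolic flows, which can be found in [12]. From here on, $r$ denotes a small radius.

On a basic set $\Lambda$, let $E^u$ be the unstable bundle, of dimension $d_u$. Let $E^{cs}$ be the sum of the stable bundle and the flow direction. Define

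$$\mathcal C_s(z)=\{v^u+v^{cs}:|v^{cs}|\le s|v^u|\},\qquad J_T(z)=\big|\det D\varphi_T(z)|_{E^u}\big|,$$

$$a_L(z)=\frac1L\log\|D\varphi_L(z)\|,\qquad B_T(z,r)=\{x:|\varphi_tx-\varphi_tz|<r\text{ for }0\le t\le T\}.$$

There are $r_1,\gamma,C>0$ with the following properties. Let $z\in\Lambda$ and let $T$ be large. Let $\Pi_t$ be the propagator of $\dot v=A(t)v$, where $|A(t)-DF(\varphi_tz)|\le r_1$ on $[0,T]$.

**(P1)** $\Pi_T\mathcal C_1(z)\subset\mathcal C_{1/8}(\varphi_Tz)$. Moreover, $|\Pi_tv|\le Ce^{-\gamma(T-t)}|\Pi_Tv|$ for $v\in\mathcal C_1(z)$ and $t\le T$.

**(P2)** Given $\eta$ and $L$, suppose that $r_1$ is replaced by a sufficiently small number. On each $d_u$-plane in $\mathcal C_1(z)$, the Jacobian of $\Pi_T$ then equals $J_T(z)$ to within a factor $Ce^{\eta T}$. Moreover,

$$\|\Pi_T\|\le C_L\exp\Big(\eta T+\int_0^Ta_L(\varphi_tz)\,dt\Big).$$

These are the usual cone estimates. The last bound follows by cutting $[0,T]$ into blocks of length $L$ and averaging over the position of the first cut.

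Both properties apply to $D\varphi_t(x)$. They also apply to differences $\varphi_ty-\varphi_tx$, with $A(t)$ the average of $DF$ over the segment joining the two points. Once $T$ is fixed and $\vartheta$ is small, they persist for the stochastic flow over good steps, with $1/4$ in place of $1/8$ and a larger $C$.

We take $\Delta$ to be a small multiple of the original constant $r_1$, or smaller.

**Lemma C.1.** *Let $0\le j\le m$ and $0<p<\alpha_j$. For all sufficiently small $O_j\supset\Lambda_j$, $\Delta'$ and $\vartheta$,*

$$\sum_{n\ge0}\mathbb E\big[|x_n-y_n|^p;\ n<\tau',\ x_0,\dots,x_n\in O_j,\ \text{the first }n\text{ steps are good}\big]\le C\epsilon^{-d}|x-y|^p .$$

*Proof.* For $j=0$, the pair stays in $\mathcal D$, and (2.7) bounds the sum by $C\epsilon^{-1}|x-y|^p$. So let $\Lambda=\Lambda_j$ with $j\ge1$.

*A pressure estimate.* The functions

$$\mu\mapsto h_\mu+p\int a_L\,d\mu-\int\log J_1\,d\mu$$

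are upper semicontinuous on the invariant measures of $\Lambda$, because the flow is expansive. They decrease along $L=2^k$. Their limit is negative, by (4.2) and ergodic decomposition. By compactness, one of them has a negative supremum.

The variational principle now gives $\eta>0$ with the following property. For every $r$ and all large $T$, there is a finite set $\mathcal Z\subset\Lambda$ such that the balls $B_T(z,r)$, $z\in\mathcal Z$, cover $\Lambda$ and

$$\sum_{z\in\mathcal Z}\frac{\exp\big(p\int_0^Ta_L(\varphi_tz)\,dt\big)}{J_T(z)}\le e^{-4\eta T}.\tag{C.4}$$

Choose $r$ so that (P2) holds on balls of radius $2r$, and then choose a large integer $T$. Take $O_j$ inside the union of the balls, and then take $\Delta'$ and $\vartheta$ small.

*A volume estimate.* Fix a realization of $nT$ good steps. Consider the initial points whose position at time $kT$ lies in $B_T(z_k,r)$ for each $k<n$, where $z_0,\dots,z_{n-1}\in\mathcal Z$ are given. Slice this set by planes parallel to $E^u(z_0)$.

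Since $|\varphi_Tz_k-z_{k+1}|\le3r$, property (P1) can be iterated. It shows that the difference of any two points in a slice stays in the unstable cone. The final image of the slice therefore lies in a bounded Lipschitz graph, whose $d_u$-volume is bounded. By (P2) and Fubini's theorem, the whole set has volume at most

$$C\prod_{k<n}\frac{Ce^{\eta T}}{J_T(z_k)} .$$

Now suppose that $x$ lies in this set and that its partner $y$ stays within distance $\Delta'$. By (P2), their distance grows by a factor of at most

$$\prod_{k<n}C\exp\Big(\eta T+\int_0^Ta_L(\varphi_tz_k)\,dt\Big).$$

Raise this bound to the power $p$, integrate over the initial point, and sum over all sequences $(z_k)$. By (C.4), the result is at most

$$C\big(Ce^{2\eta T}e^{-4\eta T}\big)^n\le Ce^{-\eta nT}$$

for large $T$.

*The first step.* On the event that the first step is good, the distance grows by a bounded factor, and the law of $x_1$ has density at most $C\epsilon^{-d}$. To see the latter, modify the coefficients far from $K$ so that they are bounded and uniformly elliptic. The process $x_{\epsilon s}/\epsilon$ then has uniformly Lipschitz, uniformly elliptic coefficients, so its density at $s=1$ is bounded [15]. The Markov property extends the bound from time $\epsilon$ to time $1$.

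The later noise is independent of $x_1$. Integrating the volume estimate against this density shows that the $n$th term of the sum is at most $C\epsilon^{-d}e^{-\eta n}|x-y|^p$. ∎

Let $K_0$ be a large constant depending only on $\Lambda$. An *admissible disc* of radius $r$ at $z_*\in\Lambda$ is a graph

$$\{z_*+e+\mathfrak g(e):e\in E^u(z_*),\ |e|\le r\},$$

where $\mathfrak g$ is a $C^1$ map into $E^{cs}(z_*)$ with $\|D\mathfrak g\|\le1/2$ and $|\mathfrak g(0)|\le r/K_0$.

**Lemma C.2.** *Let $\Lambda=\Lambda_i$ be a basic set that is not an equilibrium. Let $\mu$ be an ergodic measure on $\Lambda$, and let $\alpha'>(\Sigma_\mu-h_\mu)/\lambda_\mu$. There are $z_*\in\Lambda$ and a nonempty open cone $\mathcal K$ such that, for every small $r$, there are $\vartheta,c,C>0$ with the following property.*

*Suppose that $\delta\le1/2$ and that the first $C\log(1/\delta)$ steps are good. Then every admissible disc of radius $r$ at $z_*$ contains a set of $d_u$-volume at least $c\delta^{\alpha'}$ whose points $x$ desynchronize from every $y$ with $y-x\in\mathcal K$ and $|y-x|\ge\delta$.*

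*Proof.* We drop the subscript $\mu$ and fix a small $\eta<\gamma$.

*Lyapunov norms.* Let $E^1\subset E^u$ be the top Oseledets space, and let $E^2$ be the sum of the other Oseledets spaces. At $\mu$-almost every $z$ there is a Lyapunov norm $|v|_z=\max(|v^1|_z,|v^2|_z)$ with the following properties [2]. The map $D\varphi_1$ expands $E^1$ by at least $e^{\lambda-\eta}$, and has norm at most $e^{\lambda-3\eta}$ on $E^2$. Moreover,

$$\tfrac12|v|\le|v|_z\le k(z)|v|,\qquad k(\varphi_nz)\le e^{\eta|n|}k(z).$$

Write $\mathcal K_s(z)=\{|v^2|_z\le s|v^1|_z\}$.

By the theorems of Lusin, Egorov, Birkhoff and Brin–Katok [9], there is a compact set $Y_0$ of positive measure on which $k$ is bounded and the splitting and norms are continuous. We may also require that, for some $r_2>0$, all $z\in Y_0$ and all large $T$,

$$J_T(z)\le e^{(\Sigma+\eta)T},\qquad\mu(B_T(z,r_2))\le e^{-(h-\eta/2)T}.$$

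Choose $z_*$ in the support of $\mu|_{Y_0}$. Let $\mathcal K$ be the interior of $\mathcal K_{1/2}(z_*)\cap\mathcal C_{1/2}(z_*)$; it contains $E^1(z_*)\setminus\{0\}$.

Let $Y_1$ be the part of $Y_0$ within distance $r/K_0^2$ of $z_*$. By Khintchine's recurrence theorem, there are arbitrarily large integers $T$ with $\mu(Y_1\cap\varphi_{-T}Y_1)\ge\mu(Y_1)^2/2$. For such a large $T$, this intersection contains a $(T,3K_1r)$-separated set $\mathcal Z$ with at least $e^{(h-\eta)T}$ points. Here $K_1$ is a constant depending only on $\Lambda$, specified below.

*A tree of discs.* Let $\mathsf D$ be an admissible disc, and let $z\in\mathcal Z$. The disc crosses the local center-stable manifold of $z$ at a point $z'$ in its central half. This point lies on the stable manifold of $\varphi_sz$ for some $|s|\le Cr$. So $\varphi_{T-s}z'$ is within $Ce^{-\gamma T}$ of $\varphi_Tz\in Y_1$.

By (P1) and the graph transform, a subdisc $\mathsf D_z$ around $z'$ is mapped onto an admissible disc by the stochastic flow over time $T-s$. This holds for large $T$ and small $\vartheta$, provided the steps are good. Again by (P1), the points $x\in\mathsf D_z$ satisfy

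$$|\varphi_{t-s}x-\varphi_tz|\le Cr\,e^{-\gamma\min(t,T-t)},\qquad0\le t\le T.\tag{C.5}$$

Hence $\mathsf D_z\subset B_T(z,K_1r)$ for a suitable $K_1$, and the subdiscs are disjoint. By (P2), the Jacobian on each of them is at most $e^{(\Sigma+3\eta)T}$.

Repeat this construction on each image disc. Each generation takes time at most $T+1$. The subdiscs of the $n$th generation have total volume in $\mathsf D$ at least

$$c\,e^{-nT(\Sigma-h+4\eta)}.\tag{C.6}$$

*Separation of pairs.* Let $x$ belong to the $n$th generation, and let $y-x\in\mathcal K$ with $|y-x|\ge\delta$. Suppose that the pair stays within distance $\Delta$ throughout the $n$ generations.

By (P1), its difference stays in the unstable cone and at least doubles in each generation. Choose $n_1$ with $2^{-n_1}\Delta\le r$. The distance is then at most $r$ at the end of each of the first $n-n_1$ generations.

Consider one of these generations. By (P1) and (C.5), the matrix $A(t)$ for the deterministic difference is within $Cre^{-\gamma\min(t,T-t)}$ of $DF(\varphi_tz)$, after shifting time by $s$. The shift itself changes the vector by a factor $I+O(r)$.

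Since $z$ and $\varphi_Tz$ lie in $Y_1$, we have $k(\varphi_lz)\le Ce^{\eta\min(l,T-l)}$ for $0\le l\le T$. As $\eta<\gamma$, each unit step is perturbed by only $O(r)$ in the Lyapunov norms. For small $r$, each unit step therefore maps $\mathcal K_a$ into $\mathcal K_{ae^{-\eta}}$ for $1/8\le a\le1$, and it expands these vectors by at least $e^{\lambda-2\eta}$.

For large $T$, the difference thus ends in $\mathcal K_{1/8}(\varphi_Tz)\cap\mathcal C_{1/8}(\varphi_Tz)$. Allowing for the noise and for the change of base point to $z_*$, it ends in $\mathcal K$ and has grown by a factor of at least $e^{(\lambda-3\eta)T}$.

Now take

$$n=n_1+\Big\lceil\frac{\log(1/\delta)}{(\lambda-3\eta)T}\Big\rceil .$$

After $n-n_1$ generations the distance is at least $1>r$, which is a contradiction. So the pair desynchronizes.

By (C.6), these points $x$ fill a volume of at least $c\,\delta^{(\Sigma-h+4\eta)/(\lambda-3\eta)}$. For small $\eta$, this is at least $c\delta^{\alpha'}$. ∎
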